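\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\y}{\langle y\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\id}{{\rm id}}
\newcommand{\I}{{\rm I}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\adj}{\mathop{\rm adj}\nolimits}
\newcommand{\Div}{\mathop{\rm div}\nolimits}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}

\begin{document}

\title{A short proof of well-posedness for perfect fluid flows on $\R^d$ that grow or decay at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
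\maketitle

\begin{abstract}
McOwen and Topalov proved that the Euler equation on $\R^d$ is well-posed in weighted Sobolev spaces
whose elements may grow like $|x|^\beta$, $\beta<1/2$. For rapidly decaying data they obtained an expansion
of the solution at infinity, with coefficients analytic in time and in the data.
We give a short proof of both theorems, under a weaker regularity assumption.
It rests on Cauchy's Lagrangian equations and on one estimate for the gradient of the Newtonian potential.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The velocity $u(t,x)$ and the pressure ${\rm p}(t,x)$ of a perfect incompressible fluid filling $\R^d$, $d\ge 2$,
obey the Euler equation
\begin{equation}\label{eq:euler}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u=-\nabla{\rm p},\quad\Div u=0,\\
u|_{t=0}=u_0.
\end{array}
\right.
\end{equation}
Our purpose is to give a simple proof of the two main theorems of McOwen and Topalov \cite{MT} on this equation.
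To state them, fix $1<p<\infty$ and put $\x:=\sqrt{1+|x|^2}$. For an integer $m\ge 0$ and $\delta\in\R$, let
$W^{m,p}_\delta$ be the completion of $C^\infty_c(\R^d)$ with respect to
\[
\|f\|_{W^{m,p}_\delta}:=\sum_{|\alpha|\le m}\big\|\x^{\delta+|\alpha|}\partial^\alpha f\big\|_{L^p}.
\]
The same symbol serves for functions, vector fields and matrices. When $m>d/p$, the elements of this space are
$o(|x|^{-\delta-d/p})$ at infinity. We write $\mathring W^{m,p}_\delta$ for the subspace of divergence free vector fields and
$B^m_\delta(\rho)$ for the open ball of radius $\rho$ about zero in $\mathring W^{m,p}_\delta$.

\begin{Th}\label{th:main1}
Let $m>1+d/p$ and $-1/2<\delta+d/p<d+1$. For every $\rho>0$ there is $\tau>0$ such that for each
$u_0\in B^m_\delta(\rho)$ equation \eqref{eq:euler} has exactly one solution
\begin{equation}\label{eq:class}
u\in C\big([0,\tau],\mathring W^{m,p}_\delta\big)\cap C^1\big([0,\tau],\mathring W^{m-1,p}_\delta\big)
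\end{equation}
for which $\nabla{\rm p}(t,x)\to 0$ as $|x|\to\infty$ at every $t\in[0,\tau]$. The map $u_0\mapsto u$ is continuous into the space
\eqref{eq:class}, and ${\rm p}(t)$ is determined up to a constant.
\end{Th}

For larger weights, terms of order $|x|^{-d-1},|x|^{-d-2},\dots$ have to be split off. Put $r:=|x|$ and $\theta:=x/|x|$, and
fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. Let
$\mathcal{E}_k\subseteq C(S^{d-1},\R^d)$ be the finite dimensional space of solutions of $-\Delta_S a=k(k-d+2)\,a$,
where $\Delta_S$ is the Laplacian of the unit sphere.

\begin{Th}\label{th:main2}
Let $m>1+d/p$ and $\delta+d/p>0$, and let $N$ be the integer part of $\delta+d/p$.
For every $\rho>0$ there is $\tau>0$ such that the following holds for $u_0\in B^m_\delta(\rho)$.
\begin{itemize}
\item[\rm (a)] If $\delta+d/p<d+1$, then \eqref{eq:euler} has exactly one solution in the class \eqref{eq:class}, and it
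depends continuously on $u_0$.
\item[\rm (b)] If $\delta+d/p\ge d+1$, then \eqref{eq:euler} has exactly one solution of the form
\begin{equation}\label{eq:expansion}
u(t)=\chi(r)\sum_{k=d+1}^N\frac{a_k(\theta,t)}{r^k}+f(t)
\end{equation}
with $a_k\in C^1([0,\tau],\mathcal{E}_k)$ and $f\in C\big([0,\tau],W^{m,p}_\delta\big)\cap C^1\big([0,\tau],W^{m-1,p}_\delta\big)$.
In these spaces $a_k$ and $f$ depend continuously on $u_0$. The maps
$a_k:[0,\tau]\times B^m_\delta(\rho)\to C(S^{d-1},\R^d)$ are analytic.
\end{itemize}
When $d=2$ the solutions are global: existence, uniqueness and continuous dependence in {\rm (a)} and {\rm (b)} hold for every $\tau>0$.
\end{Th}

\begin{Rem}
These are Theorems 1.1 and 1.2 of \cite{MT}, where they are stated for $m>3+d/p$. The condition $m>1+d/p$ is shown there to suffice
when $\delta+d/p<d-1$. We do not revisit the further results of \cite{MT} on the generic non-vanishing of the $a_k$ and on Schwartz data.
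\end{Rem}

The proof has three steps. For $\delta+d/p<d-1$, we read Cauchy's equations for the flow $\varphi$ as a perturbed div-curl system and solve it
by a Neumann series (Section \ref{sec:small}). The flow so obtained serves for all larger weights as well.
One integration of the pressure gradient along it gives the rest of Theorem \ref{th:main1}.
Finally, Theorem \ref{th:main2} (b) is read off from the formula
\[
u=u_0\circ\varphi^{-1}+\K\big(G\circ\varphi^{-1}\big),
\]
in which $\K$ is convolution with the gradient of the Newtonian kernel and $G$ is an explicit polynomial in $\dd u_0$ and $\dd\varphi$
(Section \ref{sec:proofs}). Since $G$ decays strictly faster than $\dd u_0$, integer values of $\delta+d/p$ need no special treatment.

\medskip

\noindent{\em Related work.} The proof in \cite{MT} follows Ebin and Marsden \cite{EM} and Cantor \cite{Cantor}. It uses the Fredholm theory of the
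Laplacian on weighted spaces \cite{McOwen} and the smoothness of operators conjugated by diffeomorphisms. For $\delta+d/p\ge d-1$ it also
relies on the theory of the Euler equation in asymptotic spaces with logarithmic terms \cite{MT2,MT3}, on an approximation argument at integer weights,
and on \cite{ST} for $d=2$. None of these results is used below.

Several of our ingredients are borrowed. Frisch and Zheligovsky \cite{FZ} used Cauchy's equations to give an elementary proof of the time analyticity of
particle paths, a fact established earlier by Serfati \cite{Serfati} and Shnirelman \cite{Shnirelman}.
The ordinary differential equation in Section \ref{sec:small} is a variant of the one derived by Reiterer \cite[Section 2]{Reiterer} for $d=3$.
We invert the div-curl operator only on the nonlinear terms, and this lets the data grow.
That these terms decay when $\delta+d/p>-1/2$ is an observation of \cite{MT}. A comparison of $u$ with $u_0\circ\varphi^{-1}$ appears, for $d=2$,
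in \cite[Appendix D]{MT}. Proposition \ref{prop:K} is a first order version of estimates of Nirenberg and Walker \cite{NW} and McOwen \cite{McOwen},
and we prove it by their method of subtracting a Taylor polynomial from the kernel. Appendix \ref{sec:global} adapts the classical arguments of
\cite{Wolibner,BKM}; see also \cite{MB}.

The decay rate $|x|^{-d-1}$ goes back to \cite{DS}. Expansions at infinity for the Navier-Stokes equation can be found in \cite{BV,Topalov,CQX}.
Growing solutions of \eqref{eq:euler} in other function spaces are constructed in \cite{CK,CobbKoch} for $d=2$ and in \cite{CW} for general $d$.

\section{Weighted spaces and volume preserving maps}\label{sec:spaces}
From now on $m>1+d/p$; in particular $m\ge 2$. It is convenient to label the spaces by their rate of decay, so we put
\[
X^k_\sigma:=W^{k,p}_{\sigma-d/p},\qquad Y_\sigma:=C\big([0,\tau],X^m_\sigma\big)\cap C^1\big([0,\tau],X^{m-1}_\sigma\big).
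\]
Thus $\|f\|_{X^0_\sigma}=\|\x^\sigma f\|_{L^p(\mu)}$, where $\dd\mu:=\x^{-d}\dd x$. Cutting off and mollifying shows that $X^k_\sigma$ consists of all
$f\in W^{k,p}_{\rm loc}$ with finite norm. The spaces shrink as $k$ or $\sigma$ increases, and
$\|f\|_{X^{k+1}_\sigma}\simeq\|f\|_{X^0_\sigma}+\|\dd f\|_{X^k_{\sigma+1}}$. Here $\dd f=(\partial_jf_i)$ is the Jacobian matrix.

We will use three textbook facts. In them $\Omega$ and $\Omega'$ are bounded smooth domains with $\overline\Omega\subseteq\Omega'$.
\begin{itemize}
\item[(A)] If $n>d/p$, then $W^{n,p}(\Omega)$ embeds in a H\"older space $C^\gamma(\overline\Omega)$, $0<\gamma<1$, and multiplication
$W^{n,p}(\Omega)\times W^{k,p}(\Omega)\to W^{k,p}(\Omega)$ is bounded for $0\le k\le n$ (Sobolev's inequalities \cite{AF}).
\item[(B)] If $k\ge 0$, $f\in L^p(\Omega')$, and $\Delta f=\Div F+h$ with $F,h\in W^{k,p}(\Omega')$, then $f\in W^{k+1,p}(\Omega)$ and
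\[
\|f\|_{W^{k+1,p}(\Omega)}\le C\big(\|F\|_{W^{k,p}(\Omega')}+\|h\|_{W^{k,p}(\Omega')}+\|f\|_{L^p(\Omega')}\big).
\]
This is the interior form of the Calder\'on-Zygmund inequality \cite[Theorem 9.9]{GT}.
\item[(C)] A proper $C^1$ map $\R^d\to\R^d$ with nowhere vanishing Jacobian is a diffeomorphism (Hadamard's theorem).
\end{itemize}
Let $\Omega_0:=\{|x|<2\}$ and $\Omega_j:=\{1/2<|x|<2\}$ for $j\ge 1$, and write $f_{(j)}(x):=f(2^jx)$. By scaling,
\begin{equation}\label{eq:dyadic}
\|f\|_{X^k_\sigma}^p\simeq\sum_{j\ge 0}\Big(2^{j\sigma}\|f_{(j)}\|_{W^{k,p}(\Omega_j)}\Big)^p.
\end{equation}
The same holds with the larger sets $\Omega_0':=\{|x|<4\}$ and $\Omega_j':=\{1/4<|x|<4\}$.

\begin{Lem}\label{lem:X}
Let $n>d/p$ and $0\le k\le n$.
\begin{itemize}
\item[\rm (a)] Every $f\in X^n_\sigma$ is continuous, $\x^\sigma|f(x)|\le C\|f\|_{X^n_\sigma}$, and $\x^\sigma f(x)\to 0$ as $|x|\to\infty$.
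\item[\rm (b)] Multiplication $X^n_\sigma\times X^k_\kappa\to X^k_{\sigma+\kappa}$ is bounded.
\item[\rm (c)] If $\sigma>d$, then $X^0_\sigma$ embeds in $L^1(\R^d)$.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:X}]
For (a) and (b), apply (A) to each term of \eqref{eq:dyadic}. Part (c) is H\"older's inequality for the measure $\mu$.
\end{proof}

For $s>-1$ let
\[
\D_s:=\big\{\varphi=\id+w\,\big|\,w\in X^m_s,\ \det\dd\varphi=1\big\}.
\]
Continuity and differentiability of a family of maps $\varphi\in\D_s$ always refer to $w\in X^m_s$. We put
$A:=(\dd\varphi)^{-1}=\adj(\I+\dd w)$, where $\adj$ is the adjugate matrix. Since $s+1>0$, the space $X^{m-1}_{s+1}$ is closed under multiplication. Hence
\begin{equation}\label{eq:adj}
w\mapsto\adj(\I+\dd w)-\I,\qquad X^m_s\to X^{m-1}_{s+1},
\end{equation}
is a continuous polynomial map that vanishes at $w=0$.

\begin{Lem}\label{lem:composition}
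Let $s>-1$, $\kappa\in\R$ and $0\le k\le m$.
\begin{itemize}
\item[\rm (a)] Each $\varphi\in\D_s$ is a $C^1$ diffeomorphism. The maps $(f,\varphi)\mapsto f\circ\varphi^{\pm 1}$,
$X^k_\kappa\times\D_s\to X^k_\kappa$, are continuous, and $\|f\circ\varphi^{\pm 1}\|_{X^k_\kappa}\le C\|f\|_{X^k_\kappa}$ uniformly for $w$ in bounded sets.
\item[\rm (b)] Let $k\ge 1$, $\varphi\in C^1([0,\tau],\D_s)$, $g\in C^1([0,\tau],X^k_\kappa)$, and $u:=\dot\varphi\circ\varphi^{-1}$. Then
$\tilde g:=g\circ\varphi^{-1}$ lies in $C([0,\tau],X^k_\kappa)\cap C^1([0,\tau],X^{k-1}_\kappa)$, depends continuously on $(g,\varphi)$ in this space, and satisfies
\begin{equation}\label{eq:transport}
\tilde g_t+u\cdot\nabla\tilde g=\dot g\circ\varphi^{-1}.
\end{equation}
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:composition}]
Since $|w|\le C\x^{-s}$ and $-s<1$, we have $\langle\varphi(x)\rangle\simeq\x$, uniformly for bounded $w$. So $\varphi$ is a diffeomorphism by (C), and
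a change of variables gives the bound in (a) for $k=0$. By density it is enough to check continuity in $\varphi$ for $f\in C^\infty_c$.
If $\varphi_n\to\varphi$ in $\D_s$, then $\varphi_n\to\varphi$ locally uniformly. The same is true of the inverses, which are uniformly Lipschitz by
\eqref{eq:adj}. Thus $f\circ\varphi_n^{\pm1}\to f\circ\varphi^{\pm 1}$ uniformly, with supports in a fixed ball. This settles $k=0$.
Induction on $k$ completes the proof of (a), in view of Lemma \ref{lem:X} (b), \eqref{eq:adj}, and
\begin{equation}\label{eq:chain}
\dd(f\circ\varphi)=(\dd f\circ\varphi)(\I+\dd w),\qquad\dd(f\circ\varphi^{-1})=(\dd f\,A)\circ\varphi^{-1}.
\end{equation}

In (b), the map $(t,x)\mapsto(t,\varphi(t,x))$ is a $C^1$ diffeomorphism, so \eqref{eq:transport} holds in distributions by the chain rule for Sobolev
functions. By (a), the functions $\tilde g$ and $\dot g\circ\varphi^{-1}$ lie in $C([0,\tau],X^k_\kappa)$, and $u\in C([0,\tau],X^m_s)$.
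Hence $u\cdot\nabla\tilde g$ is continuous in $t$ with values in $X^{k-1}_{\kappa+1+s}\subseteq X^{k-1}_\kappa$.
All of these depend continuously on $(g,\varphi)$, and (b) follows.
\end{proof}

\section{Mapping properties of the Newtonian kernel}\label{sec:kernel}
For a vector field $v$, a matrix field $F$, and a matrix $M$, we set
\[
\curl v:=\dd v-\dd v^T,\quad(\Div F)_i:=\sum_j\partial_jF_{ij},\quad\ell(M):=M-M^T+(\tr M)\,\I.
\]
The div-curl operator is $Lv:=\ell(\dd v)=\curl v+(\Div v)\,\I$. It satisfies $\Div Lv=\Delta v$. Let
\[
K(x):=\frac{x}{|S^{d-1}|\,|x|^d},\qquad\K F(x):=\int_{\R^d}F(y)K(x-y)\,\dd y,
\]
where a scalar function $g$ is identified with the matrix $g\I$. If $F\in X^0_{\kappa+1}$ with $\kappa>0$, then $\y^{1-d}F\in L^1$ by Lemma \ref{lem:X} (c).
So $\K F$ is locally integrable and, $K$ being the gradient of the fundamental solution of $\Delta$, we have $\Delta\K F=\Div F$.

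\begin{Prop}\label{prop:K}
Suppose that $\kappa>0$ is not an integer. Then
\begin{equation}\label{eq:multipole}
\K F=\chi(r)\sum_{|\alpha|<\kappa+1-d}\frac{(-1)^{|\alpha|}}{\alpha!}\Big(\int_{\R^d}y^\alpha F(y)\,\dd y\Big)\partial^\alpha K+\Rr_\kappa F,
\end{equation}
where $\Rr_\kappa:X^k_{\kappa+1}\to X^{k+1}_\kappa$ is bounded for all $k\ge 0$. For $\kappa<d-1$ the sum is empty and $\K=\Rr_\kappa$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:K}]
The moments in \eqref{eq:multipole} are bounded linear functions of $F\in X^0_{\kappa+1}$ by Lemma \ref{lem:X} (c).
Let $n$ be the least non-negative integer larger than $\kappa+1-d$. The kernel of $\Rr_\kappa$ is
\[
R(x,y)=K(x-y)-\chi(|x|)\sum_{|\alpha|<n}\frac{(-y)^\alpha}{\alpha!}\,\partial^\alpha K(x).
\]
We first show that $\Rr_\kappa:X^0_{\kappa+1}\to X^0_\kappa$ is bounded. It suffices that
$\Theta(x,y):=\x^\kappa|R(x,y)|\y^{d-1-\kappa}$ be the kernel of a bounded operator on $L^p(\mu)$. Put $\eta:=\y/\x$.
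\begin{itemize}
\item If $\eta\le 1/4$, then $|x|\ge 2$ and $|y|\le|x|/2$. Taylor's formula gives $|R|\le C|y|^n|x|^{1-d-n}$, so $\Theta\le C\eta^{n+d-1-\kappa}$.
\item If $\eta\ge 4$, then $|x-y|\ge|y|/2$. Estimating each term of $R$ separately, we get
$\Theta\le C\eta^{-\kappa}+C\sum_{|\alpha|<n}\eta^{-(\kappa+1-d-|\alpha|)}$.
\item If $1/4\le\eta\le 4$, then $|x-y|\le 5\x$ and $\Theta\le C\x^{d-1}|x-y|^{1-d}$.
\end{itemize}
In the first two regions $\Theta\le C\min(\eta,1/\eta)^\epsilon$ for some $\epsilon>0$. It follows that $\int\Theta\,\dd\mu(x)$ and
$\int\Theta\,\dd\mu(y)$ are bounded functions, and Schur's test gives the claim.

Now let $F\in X^k_{\kappa+1}$ and $f:=\Rr_\kappa F$. Each $\partial^\alpha K$ is harmonic away from the origin. Hence $\Delta f=\Div F+h$, where $h$ is smooth,
supported in $1\le r\le 2$, and bounded in $C^k$ by $C\|F\|_{X^0_{\kappa+1}}$. Apply (B) to
$\Delta f_{(j)}=2^j\Div F_{(j)}+4^jh_{(j)}$ on $\Omega_j\subseteq\Omega'_j$, noting that $h_{(j)}$ vanishes on $\Omega_j'$ for $j\ge 3$. Summing as in \eqref{eq:dyadic}, we obtain
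$\|f\|_{X^{k+1}_\kappa}\le C\big(\|F\|_{X^k_{\kappa+1}}+\|f\|_{X^0_\kappa}\big)\le C\|F\|_{X^k_{\kappa+1}}$.
\end{proof}

\begin{Coro}\label{coro:divcurl}
Let $F\in X^{m-1}_{\kappa+1}$ for some $\kappa>0$.
\begin{itemize}
\item[\rm (a)] If a continuous vector field $h$ tends to zero at infinity and $Lh=F$, then $h=\K F$.
\item[\rm (b)] If $F=\curl b+g\I$ for some locally integrable $b$ and $g$, then $L\K F=F$.
\end{itemize}
\end{Coro}

\begin{proof}[Proof of Corollary \ref{coro:divcurl}]
We may assume that $\kappa<1$. Then $\K F\in X^m_\kappa$, so $\K F$, $L\K F$ and $F$ are continuous and tend to zero at infinity.
In (a), $\Delta h=\Div F$, so $h-\K F$ is harmonic. In (b), $\Div F=\Delta b+\nabla(g-\Div b)$ has curl $\Delta\curl b$ and divergence $\Delta g$.
Thus $L\Div F=\Delta F$, and $L\K F-F$ is harmonic. Both claims now follow from Liouville's theorem.
\end{proof}

\section{The case $-1/2<\delta+d/p<d-1$}\label{sec:small}
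In this Section we fix $-1/2<s<d-1$ and a non-integer $\kappa$ with
\begin{equation}\label{eq:kappa}
\max(s,0)<\kappa<\min(2s+1,d-1).
\end{equation}
By Proposition \ref{prop:K}, the operator
\begin{equation}\label{eq:gain}
\K:X^k_{2s+2}\to X^{k+1}_\kappa\subseteq X^{k+1}_s,\qquad k\ge 0,
\end{equation}
is bounded. We will look for a flow $\varphi=\id+w$ whose velocity $v=\dot w$ solves Cauchy's equations
\begin{equation}\label{eq:cauchy}
\dd\varphi^T\dd v-\dd v^T\dd\varphi=\curl u_0,\qquad\tr\big(\adj(\dd\varphi)\,\dd v\big)=0.
\end{equation}
Suppose that $\Div u_0=0$. Taking antisymmetric and scalar parts shows that \eqref{eq:cauchy} is equivalent to
\begin{equation}\label{eq:cauchy'}
Lv=Lu_0+F(w,v),
\end{equation}
where
\[
F(w,v):=\dd v^T\dd w-\dd w^T\dd v+\tr\Big(\big(\I-\adj(\I+\dd w)\big)\dd v\Big)\,\I.
\]

\begin{Prop}\label{prop:existence}
For every $\rho>0$ there are $\tau>0$ and an analytic map $(t,u_0)\mapsto\varphi\in\D_s$, defined for $t\in[0,\tau]$ and divergence free $u_0$ with
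$\|u_0\|_{X^m_s}<\rho$, such that $\varphi|_{t=0}=\id$ and the following holds. The field $u:=\dot\varphi\circ\varphi^{-1}$ belongs to $Y_s$, depends continuously on
$u_0$, solves \eqref{eq:euler} with $\nabla{\rm p}\to 0$ at infinity, and satisfies
\begin{equation}\label{eq:vorticity}
(\curl u)\circ\varphi=A^T(\curl u_0)A.
\end{equation}
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
By Lemma \ref{lem:X} (b) and \eqref{eq:adj}, $F:X^m_s\times X^m_s\to X^{m-1}_{2s+2}$ is a continuous polynomial map. It is linear in $v$ and vanishes for $w=0$. By \eqref{eq:gain},
\[
\Pp(w)v:=\K F(w,v)
\]
defines a bounded operator $\Pp(w):X^m_s\to X^m_\kappa\subseteq X^m_s$ that is polynomial in $w$, with $\Pp(0)=0$.
Allow complex valued fields for the moment, and choose $\epsilon>0$ so that $\Pp(w)$ has norm at most $1/2$ on $X^m_s$ when $\|w\|_{X^m_s}\le\epsilon$. Consider the equation
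\begin{equation}\label{eq:ode}
\dot w=\big(1-\Pp(w)\big)^{-1}u_0,\qquad w(0)=0.
\end{equation}
For $\|w\|_{X^m_s}<\epsilon$ and $\|u_0\|_{X^m_s}<\rho$, its right side is holomorphic, bounded by $2\rho$, and Lipschitz in $w$ with constant $C\rho$.
If $\tau\rho$ is small, the Picard iterates therefore converge uniformly for complex $|t|<2\tau$ and $\|u_0\|_{X^m_s}<\rho$.
The limit $w$ is holomorphic in $(t,u_0)$, and it is real when $t$ and $u_0$ are.

Let $u_0$ be real and divergence free, and put $\varphi:=\id+w$ and $v:=\dot w$. Then $v(0)=u_0$ and
\begin{equation}\label{eq:v}
v=u_0+\Pp(w)v=u_0+\K F(w,v).
\end{equation}
Since $\dd v^T\dd w-\dd w^T\dd v=-\curl(\dd w^Tv)$, Corollary \ref{coro:divcurl} (b) applies and yields \eqref{eq:cauchy'}. Hence \eqref{eq:cauchy} holds.
The second equation in \eqref{eq:cauchy} says that $\partial_t\det\dd\varphi=0$, so $\varphi(t)\in\D_s$.

By Lemma \ref{lem:composition} (b), $u=v\circ\varphi^{-1}$ lies in $Y_s$, depends continuously on $u_0$, and satisfies
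$u_t+u\cdot\nabla u=\dot v\circ\varphi^{-1}$. As $\dd u\circ\varphi=\dd v\,A$, the two equations in \eqref{eq:cauchy} give \eqref{eq:vorticity} and $\Div u=0$.
Differentiating the first of them in $t$, we find that $\dd\varphi^T\dd\dot v=\dd\dot v^T\dd\varphi$. So $\dd\dot v\,A$ is symmetric, and by \eqref{eq:chain}
the field $\dot v\circ\varphi^{-1}$ is a gradient, which we call $-\nabla{\rm p}$. Finally, \eqref{eq:v} shows that $v-u_0$ is an analytic curve in $X^m_\kappa$.
Thus $\dot v\in X^m_\kappa$, and $\nabla{\rm p}\to 0$ at infinity because $\kappa>0$.
\end{proof}

Let us turn to uniqueness. Suppose that $u\in Y_s$ is any solution of \eqref{eq:euler} with $\nabla{\rm p}\to 0$ at infinity. The field
$u_t+u\cdot\nabla u=-\nabla{\rm p}$ is continuous and curl free, and its divergence is
\begin{equation}\label{eq:Q}
Q(u):=\tr\big((\dd u)^2\big)=\sum_{i,j}\partial_i\partial_j(u_iu_j)\in X^{m-1}_{2s+2}.
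\end{equation}
By Corollary \ref{coro:divcurl} (a),
\begin{equation}\label{eq:pressure}
u_t+u\cdot\nabla u=\K Q(u).
\end{equation}

\begin{Prop}\label{prop:uniqueness}
The solution in Proposition \ref{prop:existence} is the only one in $Y_s$ with $\nabla{\rm p}\to 0$ at infinity.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:uniqueness}]
Let $u$ be that solution, $\varphi$ its flow, $u'$ another solution, and $h:=u'-u$. By \eqref{eq:pressure},
\[
h_t+u\cdot\nabla h=S:=-(\dd u')\,h+\K\tr\big(\dd h\,(\dd u+\dd u')\big).
\]
The matrices $\dd u$ and $\dd u'$ are bounded in $X^{m-1}_{s+1}$, and $m-1>d/p$. So Lemma \ref{lem:X} (b) and \eqref{eq:gain} with $k=0$ give
$\|S\|_{X^1_s}\le C\|h\|_{X^1_s}$. Since $h(t)\circ\varphi(t)=\int_0^tS\circ\varphi\,\dd t'$, Lemma \ref{lem:composition} (a) implies that
$\|h(t)\|_{X^1_s}\le C\int_0^t\|h\|_{X^1_s}\,\dd t'$. By Gronwall's inequality, $h=0$.
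\end{proof}

\section{Proofs of Theorems \ref{th:main1} and \ref{th:main2}}\label{sec:proofs}
Throughout this Section $\sigma:=\delta+d/p$, so that $W^{m,p}_\delta=X^m_\sigma$.

\begin{proof}[Proof of Theorem \ref{th:main1}]
Choose $s$ with
\[
-1/2<s<d-1,\qquad s\le\sigma<2s+1.
\]
If $\sigma<d-1$, we take $s=\sigma$. Otherwise we take $s>0$ close to $d-1$, which works because $\sigma<d+1\le 2(d-1)+1$.
Since $\|u_0\|_{X^m_s}\le\|u_0\|_{X^m_\sigma}<\rho$, Proposition \ref{prop:existence} provides $\tau$, $\varphi$, and a solution $u\in Y_s$.
It remains to show that $u$ belongs to $Y_\sigma$ and is continuous in $u_0$ there. Indeed, uniqueness follows from Proposition \ref{prop:uniqueness} because
$Y_\sigma\subseteq Y_s$, and $u$ determines $\nabla{\rm p}$.

Take a non-integer $\lambda$ with $\max(\sigma,0)<\lambda<\min(2s+1,d+1)$, and apply Proposition \ref{prop:K} to $Q(u)\in X^{m-1}_{\lambda+1}$.
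Only moments of order $|\alpha|<\lambda+1-d<2$ occur. For such $\alpha$, the functional $g\mapsto\int y^\alpha\partial_i\partial_jg\,\dd y$ is bounded on
$X^2_{\lambda-1}$ and vanishes on $C^\infty_c$, so it is zero. Since $u_iu_j\in X^m_{2s}\subseteq X^2_{\lambda-1}$, formula \eqref{eq:Q} shows that all these moments of $Q(u)$ vanish.
Hence $\K Q(u)=\Rr_\lambda Q(u)\in X^m_\lambda\subseteq X^m_\sigma$. By \eqref{eq:pressure}, the field $v=u\circ\varphi$ satisfies
\[
v(t)=u_0+\int_0^t\big(\Rr_\lambda Q(u)\big)\circ\varphi\,\dd t'.
\]
By Lemma \ref{lem:composition} (a), the integrand is a continuous function of $(t',u_0)$ with values in $X^m_\sigma$. So $u_0\mapsto v$ is continuous into
$C^1([0,\tau],X^m_\sigma)$, and Lemma \ref{lem:composition} (b), applied to $u=v\circ\varphi^{-1}$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
If $0<\sigma<d+1$ and $u\in Y_\sigma$ solves \eqref{eq:euler}, then $\nabla{\rm p}=-u_t-u\cdot\nabla u\in X^{m-1}_\sigma$ tends to zero at infinity.
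So (a) follows from Theorem \ref{th:main1}.

Let $\sigma\ge d+1$. Every field of the form \eqref{eq:expansion} lies in $Y_{d+1/2}$, so uniqueness follows from (a). The $a_k$ and $f$ are
determined by $u$, because $f=o(r^{-N})$. For existence, apply the previous proof with $d+1/2$ in place of $\sigma$.
It gives $s\in(0,d-1)$, a flow $\varphi$ in $\D_s$, and a solution $u\in Y_{d+1/2}$. By \eqref{eq:vorticity} and \eqref{eq:chain},
\[
L\big(u-u_0\circ\varphi^{-1}\big)=G\circ\varphi^{-1},\qquad G:=A^T(\curl u_0)A-\ell(\dd u_0\,A).
\]
Since $\Div u_0=0$, the expression $G$ vanishes when $A=\I$. Thus each of its terms contains an entry of $\dd u_0\in X^{m-1}_{\sigma+1}$ and at least one entry of
$A-\I\in X^{m-1}_{s+1}$. Fix $\lambda$ with $\sigma<\lambda<N+1$. Then $\lambda$ is not an integer, and $G$ is a continuous polynomial function of
$(w,u_0)\in X^m_s\times X^m_\sigma$ with values in $X^{m-1}_{\sigma+s+2}\subseteq X^{m-1}_{\lambda+1}$. Corollary \ref{coro:divcurl} (a) gives
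\begin{equation}\label{eq:representation}
u=u_0\circ\varphi^{-1}+\K\big(G\circ\varphi^{-1}\big).
\end{equation}
We expand the last term by Proposition \ref{prop:K} and substitute $y=\varphi(x)$ in the moments. The result is
$u=\chi(r)\sum_{k=d-1}^Na_k(\theta,t)\,r^{-k}+f$, where
\begin{align}
a_k(\theta,t)&:=\sum_{|\alpha|=k+1-d}\frac{(-1)^{|\alpha|}}{\alpha!}\Big(\int_{\R^d}(x+w)^\alpha\,G\,\dd x\Big)(\partial^\alpha K)(\theta),\label{eq:a_k}\\
f&:=u_0\circ\varphi^{-1}+\Rr_\lambda\big(G\circ\varphi^{-1}\big).\label{eq:f}
\end{align}

All the assertions of (b) can be read off from these formulas. By Lemma \ref{lem:composition} (b), applied to $u_0$ and to $G$, and by Proposition \ref{prop:K},
the remainder $f$ lies in $Y_\sigma$ and depends continuously on $u_0$. The function $a_kr^{-k}$ is a combination of derivatives of $K$, so it is harmonic for $x\ne 0$.
In polar coordinates this says that $a_k\in\mathcal{E}_k$. We have $a_{d-1}=a_d=0$, because both $u\in X^m_{d+1/2}$ and $f$ are $o(r^{-d})$.
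Finally, $X^m_s\subseteq L^\infty$ and $\x^{|\alpha|}G\in X^0_{\lambda+1-|\alpha|}\subseteq L^1$, so the integrals in \eqref{eq:a_k} are continuous polynomials in
$(w,u_0)$. Hence $a_k\in C^1([0,\tau],\mathcal{E}_k)$ depends continuously on $u_0$. Since $w$ is analytic in $(t,u_0)$, so is $a_k$.

It remains to consider global existence for $d=2$. For $\sigma>0$ the exponent $s$ chosen above lies in $(0,1)$. Except in the last sentence of the previous paragraph,
this Section and the proof of Proposition \ref{prop:uniqueness} use only the following facts: $u\in Y_s$ solves \eqref{eq:euler}, its flow $\varphi$ lies in
$C^1([0,\tau],\D_s)$, both are continuous in $u_0$, and \eqref{eq:vorticity} holds. Proposition \ref{prop:global} below provides these for every $\tau>0$.
\end{proof}

\appendix
\section{Global existence for $d=2$}\label{sec:global}
Here we need one more standard fact, a consequence of the Gagliardo-Nirenberg inequalities \cite{Nirenberg}: on a bounded smooth domain, for $|\beta|+|\beta'|=k$,
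\begin{equation}\label{eq:moser}
\|\partial^\beta f\,\partial^{\beta'}g\|_{L^p}\le C\big(\|f\|_{L^\infty}\|g\|_{W^{k,p}}+\|g\|_{L^\infty}\|f\|_{W^{k,p}}\big).
\end{equation}

\begin{Prop}\label{prop:global}
Let $d=2$, $0<s<1$ and $\tau>0$. Each divergence free $u_0\in X^m_s$ gives rise to a solution $u\in Y_s$ of \eqref{eq:euler} on $[0,\tau]$,
with flow $\varphi\in C^1([0,\tau],\D_s)$. Both depend continuously on $u_0$, and \eqref{eq:vorticity} holds.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Put $\omega:=\partial_1u_2-\partial_2u_1$. Since $\det A=1$, identity \eqref{eq:vorticity} reads $\omega\circ\varphi=\omega_0$.
A solution on $[0,t_1]$ can be continued by applying Proposition \ref{prop:existence} to $u(t_1)$. If $\psi$ is the new flow, we set
$\varphi(t):=\psi(t-t_1)\circ\varphi(t_1)$. By Lemma \ref{lem:composition} (a) and \eqref{eq:pressure}, this preserves all the stated properties.
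So it suffices to bound $\|u(t)\|_{X^m_s}$, for as long as the solution has been continued within $[0,\tau]$, in terms of $\tau$ and a bound $\rho$ for $\|u_0\|_{X^m_s}$.
Then a fixed number of steps of equal length reaches $\tau$. The constants below may depend on $\rho$ and $\tau$.

By Corollary \ref{coro:divcurl} (a) we have $u=\K\curl u$, and hence $\|u\|_{X^m_s}\le C\|\omega\|_{X^{m-1}_{s+1}}$ by Proposition \ref{prop:K}.
Take $2/(1+s)<q<2$. By (A) and \eqref{eq:dyadic}, $\omega_0$ is bounded in $L^q\cap L^\infty$ and in $C^\gamma(\R^2)$ for some $0<\gamma<1$.
The $L^q$ and $L^\infty$ norms of $\omega$ are conserved, so $\|u\|_{L^\infty}\le C$ by H\"older's inequality. Therefore $|\varphi(t,x)-x|\le C$, and composition with
$\varphi(t)^{\pm 1}$ is uniformly bounded on each space $X^0_\kappa$.

Let $\Lambda(t):=\int_0^t\|\dd u\|_{L^\infty}\dd t'$. The Lipschitz constant of $\varphi(t)^{-1}$ is at most $e^{\Lambda}$, so the H\"older seminorm of $\omega$ satisfies
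$[\omega]_\gamma\le Ce^{\gamma\Lambda}$. Up to a constant matrix times $\omega$, the matrix $\dd u$ is a principal value convolution of $\omega$ with a kernel that is homogeneous of degree $-2$ and has mean zero on circles.
Splitting this integral at the radii $\epsilon\le 1$ and $1$ gives
\[
\|\dd u\|_{L^\infty}\le C\Big(\epsilon^\gamma[\omega]_\gamma+\big(1+\log(1/\epsilon)\big)\|\omega\|_{L^\infty}+\|\omega\|_{L^q}\Big).
\]
With $\epsilon=e^{-\Lambda}$ we obtain $\dot\Lambda\le C(1+\Lambda)$. Thus $\Lambda$ and $\|\dd u\|_{L^\infty}$ are bounded.

For $|\alpha|\le m-1$, differentiating $\omega_t+\Div(u\,\omega)=0$ gives, in distributions,
\[
\partial_t\partial^\alpha\omega+\Div(u\,\partial^\alpha\omega)=S_\alpha:=-\sum_{0\ne\beta\le\alpha}\binom{\alpha}{\beta}\,\partial^\beta u\cdot\nabla\partial^{\alpha-\beta}\omega.
\]
This is a sum of products of two derivatives of entries of $\dd u$, of total order $|\alpha|$. Applying \eqref{eq:moser} to each term of \eqref{eq:dyadic}, we get
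\[
\|S_\alpha\|_{X^0_{s+1+|\alpha|}}\le C\|\dd u\|_{L^\infty}\|\dd u\|_{X^{m-1}_{s+1}}\le C\|\omega\|_{X^{m-1}_{s+1}}.
\]
Testing the equation with $\zeta\circ\varphi^{-1}$, where $\zeta(t,x)$ is of class $C^1_c$, shows that
$(\partial^\alpha\omega)\circ\varphi=\partial^\alpha\omega_0+\int_0^tS_\alpha\circ\varphi\,\dd t'$. Consequently
\[
\|\omega(t)\|_{X^{m-1}_{s+1}}\le C+C\int_0^t\|\omega\|_{X^{m-1}_{s+1}}\,\dd t',
\]
and Gronwall's inequality gives the required bound.
\end{proof}

\end{document}
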